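\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\begin{center}
{\Large\bf The H-graph with arbitrary masses:\\[1mm]
multiple polylogarithms to all orders}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
The two-loop double box called the H-graph enters the dynamics of two black holes at third
post-Minkowskian order. Its differential equation contains six square roots which admit no
common rationalisation. A complete solution in multiple polylogarithms has been available only
for equal masses and up to weight four. We prove that every integral of the family, for arbitrary
masses and at every order in the dimensional regulator, is a combination of multiple
polylogarithms with algebraic arguments. The proof is constructive. It splits a parameter
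integral into two pieces, each of which needs the rationalisation of just one conic.
}

\section{Introduction}

As long as two black holes are far apart, their motion can be computed with Feynman integrals.
At third order in Newton's constant one meets the H-graph. This is a planar double box whose two
outer rungs have masses $m_1$ and $m_2$, while the other five lines are massless.
The kinematics is
\begin{equation}
 p_1^2=p_2^2=m_1^2,\qquad p_3^2=p_4^2=m_2^2,\qquad s=(p_1+p_2)^2,\qquad t=(p_2+p_3)^2 .
\end{equation}
With the conventions of \cite{KW24} and $D=4-2\eps$, the family consists of the integrals
\begin{equation}
\label{family}
 I_{\nu_1\dots\nu_9}=e^{2\gamma_E\eps}(\mu^2)^{\nu-D}
 \int\frac{d^Dk_1}{i\pi^{D/2}}\frac{d^Dk_2}{i\pi^{D/2}}\prod_{j=1}^9P_j^{-\nu_j},
 \qquad \nu=\sum_j\nu_j,
\end{equation}
where the $\nu_j$ are integers, $\nu_4,\nu_6\le0$, and
\begin{align}
 P_1&=-(k_1+p_1)^2, & P_2&=m_1^2-k_1^2, & P_3&=-(k_1-p_2)^2,\nonumber\\
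 P_4&=m_2^2-(k_1-p_2-p_3)^2, & P_5&=-(k_2+p_1)^2, & P_6&=m_1^2-k_2^2,\\
 P_7&=-(k_2-p_2)^2, & P_8&=m_2^2-(k_2-p_2-p_3)^2, & P_9&=-(k_1-k_2)^2.\nonumber
\end{align}
Master integrals $J_i$ with a differential equation in $\eps$-dlog-form are known for equal
\cite{BL} and for unequal masses \cite{KRW,KW24}. The dlog-forms depend on square roots
$r_1,\dots,r_6$, defined by
\begin{align}
 r_1^2&=-s(4m_1^2-s), & r_4^2&=-s\left[4m_1^2m_2^4-s(m_1^2-t)^2\right],\nonumber\\
 r_2^2&=-s(4m_2^2-s), & r_5^2&=-s\left[4m_1^4m_2^2-s(m_2^2-t)^2\right],\\
 r_3^2&=(m_1^2+m_2^2-t)^2-4m_1^2m_2^2, & r_6^2&=(m_1^2+m_2^2-s-t)^2-4m_1^2m_2^2.\nonumber
\end{align}
We ask whether the solution can be written in terms of the multiple polylogarithms
\begin{equation}
 G(c_1,\dots,c_n;v)=\int_0^v\frac{dv'}{v'-c_1}\,G(c_2,\dots,c_n;v'),
 \qquad G(\underbrace{0,\dots,0}_n;v)=\frac{\ln^nv}{n!}.
\end{equation}
No change of variables rationalises all six roots \cite{KW24}, so the differential equation does
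not answer this question. Some integrals with non-rationalisable roots are polylogarithmic
\cite{HMS}, but there are also iterated integrals of dlog-forms which are not \cite{BD}.

For equal masses Kreer and Weinzierl \cite{KW21} obtained all master integrals as multiple
polylogarithms up to weight four. They used that $r_6$ is confined to one master integral up to
this weight, which is no longer true at higher weight. For unequal masses Kreer, Runkel and
Weinzierl \cite{KRW} proposed to use different rationalisations for path-independent parts of the
answer; see also \cite{PWWZ}. The subsequent calculation \cite{KW24} gives the $40$ master
integrals as iterated integrals and converts some of them to multiple polylogarithms up to weight
four. Statements to all orders in $\eps$ in the presence of many roots have recently been proved
for one-loop integrals \cite{DM,Mork} and for angular integrals \cite{AHR}. Periods of mixed Tate
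motives over number fields are now known to be polylogarithmic \cite{KRS}, but that theorem
concerns numbers rather than functions of the kinematics.

In this paper we settle the question for the H-graph (see table~\ref{tab_status}).
\begin{quote}
{\bf Theorem.} {\it For equal and for unequal masses, every coefficient of the Laurent expansion
in $\eps$ of every integral~(\ref{family}) is a polynomial in multiple polylogarithms, with
arguments and coefficients which are algebraic functions of the kinematic variables.
For the master integrals $J_i$ the coefficients can be chosen to be algebraic numbers.}
\end{quote}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Equal masses & Unequal masses\\
\hline
Refs.~\cite{KW21,KRW,KW24} & all $25$, weight $\le4$ & some of the $40$, weight $\le4$\\
This paper & all $25$, every weight & all $40$, every weight\\
\hline
\end{tabular}
\caption{Master integrals shown to be multiple polylogarithms.}
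\label{tab_status}
\end{table}

We use direct integration \cite{Brown,Panzer} instead of the differential equation.
Several of our tools are known: loop-by-loop parametrisation and the splitting of an integrand
into pieces with different integration orders (reviewed in \cite{Tips}), dispersive
representations of sub-loops \cite{Aleksejevs}, and rationalisation by projection from a point
\cite{BSW}. The new steps are the particular splitting in section~\ref{sect_split} and the proof in
section~\ref{sect_int} that both pieces can be integrated to the end.

We work near a generic point of the Euclidean region $s<0$, $t<0$, $m_i^2>0$. Other regions,
including the one relevant to binary systems, are reached by analytic continuation, which
preserves the class of functions in the theorem. No step requires $m_1\neq m_2$.
We set $\mu^2=-s=1$ and
\begin{equation}
 T=m_1^2+m_2^2-t,\qquad M(b)=m_1^2+Tb+m_2^2b^2 .
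\end{equation}
Let $\FF$ be the algebraic closure of $\mathbb{Q}(t,m_1^2,m_2^2)$. For a field $K$ of rational
functions over $\FF$, let $\PP(K)$ be the $K$-algebra generated by the branches of multiple
polylogarithms with arguments in $K$, regularised as usual. It contains $i\pi$ and the zeta values.
We have to show that all Laurent coefficients lie in $\PP(\FF)$.

\section{Splitting of the parameter integral}
\label{sect_split}

\subsection{Analytic continuation in the exponents}

We first prepare the treatment of divergences. Consider
\begin{equation}
\label{EM}
 \int_{\mathbb{R}_+^n}d^nx\;\prod_jx_j^{\sigma_j-1}\prod_iq_i(x)^{-\lambda_i},
\end{equation}
where the polynomials $q_i$ have positive coefficients and the sum of their Newton polytopes
$\Delta_i$ has dimension $n$. We need three facts from \cite[section~2]{BFP}.
\begin{itemize}
\item[(E1)] For real exponents with $\lambda_i>0$ the integral converges if $\sigma$ lies in the
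interior of $\sum_i\lambda_i\Delta_i$. (This open condition is also necessary: otherwise the
integrand fails to decay along a ray in logarithmic coordinates.)
\item[(E2)] It extends meromorphically to all $(\sigma,\lambda)$. For a single polynomial its poles
lie on the hyperplanes $\omega\cdot\sigma-\omega_0\lambda\in\mathbb{Z}_{\le0}$, where
$\omega\cdot\sigma\ge\omega_0$, with $\omega$ primitive, runs over the facet inequalities of the
Newton polytope.
\item[(E3)] Near any given exponents, integration by parts writes it as a finite sum of convergent
integrals~(\ref{EM}) with exponents shifted by integers. The prefactors are polynomials in the
exponents and in the coefficients of the $q_i$, divided by products of affine-linear forms in the
exponents with integer coefficients.
\end{itemize}
We call a meromorphic function of the exponents \emph{polylogarithmic} at an integer point if near
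this point it is a power series with coefficients in $\PP(\FF)$, divided by a product of linear
forms with rational coefficients. Sums and products inherit this property. So does the restriction
to a rational affine subspace through the point which is not contained in the polar set.
Indeed, after cancelling all linear forms which divide the numerator, none of the remaining ones
vanishes identically on the subspace.

Numerators can be traded for raised indices and shifted dimensions \cite{Tarasov}. Any remaining
non-positive index of a propagator can be raised by integrating by parts in its Schwinger
parameter, which lowers no other index. Both operations have coefficients polynomial in $D$ and the
kinematics. We may therefore assume that $\nu_4=\nu_6=0$, that the other seven indices are
positive, and that $D=D_0-2\eps$ with $D_0$ even. The Lee--Pomeransky representation \cite{LP} reads
\begin{equation}
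\label{LP}
 I=\frac{e^{2\gamma_E\eps}\,\Gamma(D/2)}{\Gamma(3D/2-\nu)\prod_j\Gamma(\nu_j)}
 \int_{\mathbb{R}_+^7}d^7a\,\prod_ja_j^{\nu_j-1}\,(\mathcal U+\mathcal F)^{-D/2},
\end{equation}
where products run over the seven propagators, $A=a_1+a_2+a_3$, $B=a_5+a_7+a_8$ and
\begin{align}
 \mathcal U&=AB+a_9(A+B),\\
 \mathcal F&=(B+a_9)(a_1a_3+m_1^2a_2^2)+(A+a_9)(a_5a_7+m_2^2a_8^2)
 +a_9(a_1a_7+a_3a_5+Ta_2a_8).\nonumber
\end{align}
This makes $I$ a meromorphic function of the indices and of $D$.

Let us verify that the line of fixed positive indices and variable $D$ is not contained in the
polar set. By (E2) it is enough to show that the only facets with $\omega_0=0$ are the coordinate
facets $\sigma_j\ge0$. If $\omega_0=0$ and all $\omega_j\ge0$, this is clear. Otherwise let $-c$ be
the most negative weight $\omega_j$. It belongs to one of the groups $\{1,2,3\}$, $\{5,7,8\}$,
$\{9\}$. The monomials of $\mathcal U$ force all weights in the other two groups to be at least $c$.
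Every monomial of $\mathcal U+\mathcal F$ has total degree at most three and degree at least one in
these two groups. A monomial of weight zero therefore has degree exactly one in them. The face thus
lies in two different hyperplanes and is not a facet.

\subsection{A loop-by-loop representation}

Put $\nu_L=\nu_1+\nu_2+\nu_3+\nu_9$ and $\nu_R=\nu_5+\nu_7+\nu_8+\nu_9$. We start with real
parameters for which (\ref{LP}) converges and $\nu_L,\nu_R<D$. Convergence implies $\nu_9<D/2$ and
$\nu_L,\nu_R>D/2$.

For any prescribed positive integers $\nu_1,\nu_5$, the other six parameters then range over a
non-empty open set. To see this, take $D>2\max(\nu_1,\nu_5)$, $\nu_1+\nu_2=\nu_5+\nu_8=D/2$ and
$\nu_3=\nu_7=\nu_9=0$. The point $(2\nu_j/D)$ lies in the Newton polytope of $(a_1+a_2)(a_5+a_8)$,
hence in that of $\mathcal U+\mathcal F$. The latter projects onto the unit square in the
coordinates $1$ and $5$, and our point projects to the interior of this square. A small
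displacement at fixed $\nu_1,\nu_5$ therefore moves it into the interior of the polytope.

We combine $P_1,P_2,P_3$ with Feynman parameters in the gauge $a_2=1$. After a shift of the loop
momentum we have $a_1P_1+P_2+a_3P_3=A(q-k^2)$ with $q=(a_1a_3+m_1^2)/A^2$. The first loop is now a
bubble with one massless line. With $n=\nu_L-\nu_9$,
\begin{align}
 \int\frac{d^Dk}{i\pi^{D/2}}\frac{1}{(q-k^2)^n\,[-(k-p)^2]^{\nu_9}}
 &=\frac{\Gamma(\nu_L-\frac D2)\Gamma(\frac D2-\nu_9)}{\Gamma(n)\Gamma(\frac D2)\,q^{\nu_L-D/2}}\;
 {}_2F_1\Big(\nu_9,\nu_L-\tfrac D2;\tfrac D2;\frac{p^2}{q}\Big)\nonumber\\
 &=\frac{\Gamma(\frac D2-\nu_9)}{\Gamma(n)\Gamma(D-\nu_L)}
 \int_0^\infty d\zeta\,\frac{\zeta^{D-\nu_L-1}(q+\zeta)^{\nu_9-D/2}}{(q+\zeta-p^2)^{\nu_9}} .
\end{align}
The second line is Euler's integral with integration variable $q/(q+\zeta)$. If we set $\zeta=z/A$,
all powers of $A$ cancel and the last denominator becomes $a_1P_5+P_6+a_3P_7+z$. We combine it, with
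unit coefficient, with $P_5,P_7,P_8$ and integrate over $k_2$. In Schwinger form all integrands are
positive, so the integrations may be interchanged. With
\begin{equation}
 x=a_1+a_5,\qquad y=a_3,\qquad h=a_7,\qquad b=a_8
\end{equation}
we obtain
\begin{align}
\label{sixfold}
 I&=e^{2\gamma_E\eps}\,
 \frac{\Gamma(\frac D2-\nu_9)\Gamma(\nu_R-\frac D2)}{\Gamma(D-\nu_L)\prod_j\Gamma(\nu_j)}
 \int_{\mathbb{R}_+^5}dx\,dy\,dz\,dh\,db\;
 y^{\nu_3-1}z^{D-\nu_L-1}h^{\nu_7-1}b^{\nu_8-1}\nonumber\\
 &\qquad\times V^{\nu_R-D}N^{D/2-\nu_R}
 \int_0^xda_1\,a_1^{\nu_1-1}(x-a_1)^{\nu_5-1}\left[f_0+a_1(y+z)\right]^{\nu_9-D/2},
\end{align}
where
\begin{equation}
 f_0=m_1^2+z(1+y),\qquad V=1+x+y+h+b,\qquad N=x(y+h)+M(b)+zV .
\end{equation}

The point of this representation is that $V$ and $N$ do not depend on $a_1$ at fixed $x$. The
$a_1$-integral is elementary. With $\Pi(a)=a^{\nu_1-1}(x-a)^{\nu_5-1}$ and
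\begin{equation}
 f_1=f_0+x(y+z)
\end{equation}
repeated integration by parts gives the finite sum
\begin{equation}
\label{split}
 \int_0^xda\,\Pi(a)\left[f_0+a(y+z)\right]^\lambda
 =\sum_{j\ge0}(-1)^j\,
 \frac{\Pi^{(j)}(x)f_1^{\lambda+j+1}-\Pi^{(j)}(0)f_0^{\lambda+j+1}}
 {(\lambda+1)\cdots(\lambda+j+1)\,(y+z)^{j+1}} .
\end{equation}
Here $\Pi^{(j)}(0)$ and $\Pi^{(j)}(x)$ are monomials in $x$. Each term contains either $f_0$ or
$f_1$, but not both. For example,
\begin{equation}
 I_{111010111}=e^{2\gamma_E\eps}\,\frac{\Gamma(1-\eps)\Gamma(2+\eps)}{\eps\,\Gamma(-2\eps)}
 \int_{\mathbb{R}_+^5}\frac{dx\,dy\,dz\,dh\,db}{z^{1+2\eps}}\;
 \frac{f_1^\eps-f_0^\eps}{y+z}\;\frac{V^{2\eps}}{N^{2+\eps}},
\end{equation}
understood by analytic continuation.\footnote{The leading pole gives a check which is not needed
for the proof. It comes from the limits $x\sim\Lambda$, $y,h,z\sim1/\Lambda$ and $y,h\sim\Lambda$,
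$x,z\sim1/\Lambda$, each with a factor $-1/(4\eps)$. For $m_1=m_2=m$ and $t=0$ one finds
$-\frac{1}{2\eps m^2}\int_1^\infty\frac{dv}{v^2}\,[\zeta_2-\mathrm{Li}_2(1-v^2)]
=-\frac{\pi^2}{3\eps m^2}$, in agreement with \cite{KW21}.}

In section~\ref{sect_int} we prove the following statement.
\begin{quote}
$(\ast)$ {\it Let $i=0$ or $i=1$. Form a product of integer powers of
$x,y,z,h,b,y+z,f_i,V,N$ and of non-negative integer powers of their logarithms. If its integral
over $\mathbb{R}_+^5$ converges absolutely, it lies in $\PP(\FF)$.}
\end{quote}
Let us show that $(\ast)$ implies the theorem. Keep $\nu_1,\nu_5$ fixed and regard the other seven
exponents in the six-fold integral~(\ref{sixfold}) as independent. This integral and all five-fold
integrals produced by (\ref{split}) converge on a common open set: take $\lambda$ very negative, the
exponents of $y,z,h,b$ large, and then those of $V$ and $N$ very negative. This suffices because
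$f_i\ge m_1^2$, $y+z\ge y$ and $N\ge m_1^2+z$. The splitting is therefore an identity of meromorphic
functions. By (E3) and $(\ast)$ each term is polylogarithmic at every integer point, and hence so is
the six-fold integral.

We now restrict twice. The subspace parametrised by $\nu_2,\nu_3,\nu_7,\nu_8,\nu_9,D$ meets the
domain of convergence, so the restriction to it is polylogarithmic. The prefactor in
(\ref{sixfold}) is polylogarithmic as well. (Euler's constant cancels, because the arguments of the
Gamma functions, counted with signs, add up to $-D$.) The product is $I$. Finally we restrict to
the line of fixed indices, which we have seen is not in the polar set of $I$. This proves the first
part of the theorem.

For the second part, write a Laurent coefficient of $J_i$ as $\sum_n\alpha_nH_n$. Here the
$\alpha_n\in\FF$ are linearly independent over the constants, $\alpha_0=1$, and the $H_n$ are
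polynomials in multiple polylogarithms whose coefficients are algebraic numbers. Both the Laurent
coefficient and the $H_n$ are constant linear combinations of iterated integrals of dlog-forms.
Such functions, if linearly independent over the constants, remain so over the algebraic functions
(cf.~\cite[section~2.1]{Panzer}). Hence the Laurent coefficient equals $H_0$.

\section{Integration of the two pieces}
\label{sect_int}

\subsection{Rules for one integration}

The basic rule is due to Brown \cite{Brown}; for the integration constants see
\cite[section~2]{Panzer}.
\begin{itemize}
\item[(R1)] Every $F\in\PP(K(v))$ is a finite sum of terms $C\,R(v)\,G(c_1,\dots,c_n;v)$ with
$C\in\PP(K)$, $R\in K(v)$ and letters $c_j$ algebraic over $K$. If all letters and all finite poles
lie in $K$, then every convergent integral of $F$ with end points in $K\cup\{\infty\}$ lies in
$\PP(K)$.
\item[(R2)] If no branch of $F$ is singular at $v_0$, then the terms with a letter $v_0$ and the
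polar parts at $v_0$ cancel in this sum.
\end{itemize}
To see (R2), collect equal words and let $n$ be the maximal length. The $n$-fold discontinuities of
$F$ are $(2\pi i)^n$ times the rational coefficients of the words of length $n$. These coefficients
are thus regular at $v_0$, and they vanish if the word contains $v_0$. Subtract these terms and use
induction on $n$.

We extend all integrands by zero, so that every integration runs over the real line. Let $S$ be a
finite set of real polynomials in the integration variables. We say that $F$ has
\emph{singularities in $S$} if, on each component of the real complement of their zeros, it is given
by an element of $\PP$ which continues analytically along all complex paths avoiding these zeros.
\begin{itemize}
\item[(R3)] Let $F$ have singularities in $S$, and let all members of $S$ be at most linear in $v$.
If $\int F\,dv$ converges, it has singularities in the following set: the members of $S$ independent
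of $v$, the leading coefficients of the others, and their pairwise resultants
$[\alpha v+\beta,\alpha'v+\beta']=\alpha\beta'-\alpha'\beta$.
\end{itemize}
This is the polynomial reduction of \cite{Brown}. It follows from (R1), since the contour can be
dragged along as long as the zeros in $v$ stay finite and distinct.

\subsection{A conic}

Both pieces are governed by the polynomial
\begin{equation}
 \kappa(v,b)=M(b)-v(1+v+b).
\end{equation}
With $\eta=y+h$ one checks that
\begin{align}
\label{identities}
 N&=(\eta+z)V+\kappa(\eta,b)=(x+z)V+\kappa(x,b),\nonumber\\
 f_1&=(x+z)(1+x+y)+\kappa(x,0).
\end{align}
We have $\kappa(v,-1)=t-v^2<0$, so for every real $v$ there are two distinct real roots in $b$.
The discriminant in $b$ is thus a quadratic polynomial in $v$ without real zeros. It is not a
square, and the conic $\kappa=0$ is irreducible. For $b\ge0$ the two roots in $v$ are real as well,
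because $M(b)>0$. At $b=0$ they are $d_\pm=(-1\pm r_1)/2$. The conic is parametrised by
\begin{equation}
\label{param}
 b(w)=\frac{T-d_+-r_1w}{w^2+w-m_2^2},\qquad v(w)=d_++w\,b(w).
\end{equation}

All six square roots can be found on this one curve. Each of them appears when the conic is
intersected with a line, as listed in table~\ref{tab_roots}. They merely label points on a rational
curve, and never have to be rationalised.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Line & $b=0$ & at infinity & $v=0$ & $b=-T/m_2^2$ & $v=m_1^2$ & $v=-1$\\
\hline
Discriminant & $r_1^2$ & $r_2^2$ & $r_3^2$ & $r_4^2/m_2^4$ & $r_5^2$ & $r_6^2$\\
\hline
\end{tabular}
\caption{Intersections of the conic $\kappa=0$ with six lines.}
\label{tab_roots}
\end{table}

From now on $K=\FF(w)$. In the piece with $f_0$ we substitute $b=b(w)$. In the piece with $f_1$ we
substitute $x=v(w)$. In both cases we show that the other four integrations give an element of
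$\PP(K)$, on each of finitely many $w$-intervals with end points in $\FF\cup\{\infty\}$. Since $\FF$
is algebraically closed, (R1) then performs the $w$-integration and proves $(\ast)$.

\subsection{The first piece}

Let $b=b(w)$. The roots $e_+=v(w)$ and $e_-=-1-b-e_+$ of $\kappa(\,\cdot\,,b)$ lie in $K$. We replace
$h$ by $\eta$ and apply (R3) in the order $x,y,z,\eta$. We abbreviate
\begin{equation}
 g=M(b)+z(1+b+\eta),\qquad g_0=m_1^2+z(1+\eta).
\end{equation}
Up to signs we have $[V,N]=\kappa(\eta,b)$ in the $x$-integration and $[y+z,f_0]=\kappa(-z,0)$ in
the $y$-integration. The sets of singularities are therefore
\begin{align*}
 \text{initially:}\quad&\{x,\;y,\;z,\;\eta-y,\;y+z,\;f_0,\;V,\;N\},\\
 \text{after $x$:}\quad&\{y,\;z,\;\eta-y,\;y+z,\;f_0,\;z+\eta,\;g,\;1+b+\eta,\;\eta-e_\pm\},\\
 \text{after $y$:}\quad&\{z,\;z+m_1^2,\;z+d_\pm,\;z+\eta,\;g_0,\;g,\;\eta,\;1+b+\eta,\;\eta-e_\pm\}.
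\end{align*}
The last set is linear in $z$. Its leading coefficients and resultants are at most linear in $\eta$,
with two exceptions:
\begin{equation}
 [z+\eta,g_0]=-(\eta-d_+)(\eta-d_-),\qquad [z+\eta,g]=-(\eta-e_+)(\eta-e_-).
\end{equation}
Both split over $K$. Hence the $\eta$-integration gives an element of $\PP(K)$.

\subsection{The second piece}

Now let $x=v(w)$. Then $\kappa(x,b)=m_2^2(b-\beta_+)(b-\beta_-)$ with real $\beta_\pm\in K$.
The elements $\beta_\pm$, $\beta_+-\beta_-$ and $1+x+\beta_+$ are non-zero, because the conic is
irreducible. We use the coordinates
\begin{equation}
 X=x+z,\qquad Y=1+x+y .
\end{equation}
By (\ref{identities}), the polynomial $f_1$ and the values of $V$ and $N$ at $h=0$ are
\begin{equation}
 f_1=XY+m_2^2\beta_+\beta_-,\qquad V_0=Y+b,\qquad N_0=XV_0+m_2^2(b-\beta_+)(b-\beta_-).
\end{equation}
After the $h$-integration the singularities are in
\begin{equation}
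 \{y,\;z,\;y+z,\;X,\;f_1,\;b,\;b-\beta_\pm,\;V_0,\;N_0\}.
\end{equation}
Next we replace $b$ by $\theta=(Y+\beta_+)/(b-\beta_+)$. This factorises $N_0$. With
\begin{align}
 \ell_0&=Y+\beta_+, & \ell_1&=Y+(1+\theta)\beta_+,\nonumber\\
 \ell_2&=\ell_1-\theta\beta_-, & \ell_3&=\theta(1+\theta)X+m_2^2\ell_2
\end{align}
the Jacobian is $|\ell_0|/\theta^2$, and
\begin{equation}
\label{factor}
 b=\frac{\ell_1}{\theta},\quad b-\beta_+=\frac{\ell_0}{\theta},\quad
 b-\beta_-=\frac{\ell_2}{\theta},\quad V_0=\frac{(1+\theta)\ell_0}{\theta},\quad
 N_0=\frac{\ell_0\ell_3}{\theta^2}.
\end{equation}
For $\theta\neq0,-1$ the singularities in the projective $(X,Y)$-plane thus consist of lines and a
single conic. They fall into two classes:
\begin{enumerate}
\item The \emph{fixed curves} do not depend on $\theta$. They are the hyperbola $f_1=0$, the line at
infinity and the lines $y=0$, $z=0$, $y+z=0$, $X=0$, $\ell_0=0$.
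\item The \emph{moving lines} are $\ell_1=0$, $\ell_2=0$ and $\ell_3=0$.
\end{enumerate}
We call an intersection point of two of these curves a \emph{vertex}. A vertex is \emph{fixed} if it
lies on two fixed curves, and \emph{moving} otherwise.

All vertices are rational over $K(\theta)$, and the fixed ones over $K$. This needs a check only for
the intersections of the hyperbola with the two lines not parallel to an axis. On $y+z=0$ we have
$f_1=-(z+d_+)(z+d_-)$. For $\ell_3$ we use the identity
\begin{equation}
\label{l3}
 Y\ell_3=\theta(1+\theta)f_1+m_2^2\,\ell_1\,(Y-\theta\beta_-).
\end{equation}

Let $\Psi(\theta)$ be the integral over $X$ and $Y$. The remaining danger is that $\Psi$ is singular
at a point $\theta_0$ which is algebraic over $K$ but not in $K$. Such a point would bring a new
$w$-dependent root into the last integration. We exclude this in two steps.

\paragraph{Distinct vertices stay distinct at any $\theta_0\notin K$.}
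We use repeatedly that a non-zero polynomial in $\theta$ which splits over $K$ does not vanish at
$\theta_0$.

We first show that at $\theta_0$ the line $\ell_3=0$ contains no fixed vertex. The lines $y=0$,
$z=0$ and $y+z=0$ pass through one point, so there are five cases.
\begin{enumerate}
\item At $y=z=0$ we have $N_0=M(b)$. Eq.~(\ref{factor}) gives
$\ell_0\ell_3=\theta^2M(\beta_++\ell_0/\theta)$ with $\ell_0=1+x+\beta_+$. This splits, since the
roots of $M$ lie in $\FF$.
\item At a finite vertex on $X=0$ we have $\ell_3=m_2^2\ell_2$, which has degree one in $\theta$.
\item At a finite vertex on $\ell_0=0$ we have
$\ell_3=\theta\,[(1+\theta)X+m_2^2(\beta_+-\beta_-)]$.
\item At a finite vertex on the hyperbola, $\ell_3$ splits by (\ref{l3}).
\item The fixed vertices at infinity are the directions $(1,0)$, $(0,1)$ and $(1,-1)$. On them the
linear part of $\ell_3$ takes the values $\theta(1+\theta)$, $m_2^2$ and $\theta(1+\theta)-m_2^2$.
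These split over $\FF$.
\end{enumerate}
The lines $\ell_1=0$ and $\ell_2=0$ are horizontal. They meet the fixed curves in the direction
$(1,0)$, as they do for every $\theta$, and in finite points with $Y\notin K$. Hence no moving vertex
meets a fixed vertex at $\theta_0$. Together with $\ell_1-\ell_2=\theta\beta_-$ this also shows that
all lines remain distinct.

Next, any two moving lines meet on the hyperbola or on $X=0$. Indeed, $\ell_1$ and $\ell_2$ meet in
the direction $(1,0)$, $\ell_1$ and $\ell_3$ meet on the hyperbola by (\ref{l3}), and $\ell_2$ and
$\ell_3$ meet on $X=0$. In particular every vertex lies on a fixed curve.

Suppose now that two distinct moving vertices meet at $\theta_0$. Their common point is not a fixed
vertex, so it lies on exactly one fixed curve, and this curve carries both vertices. If it is the
hyperbola or $X=0$, the moving vertices on it are determined by their $Y$-coordinates, which are among
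\begin{equation}
 -(1+\theta)\beta_+,\qquad -(1+\theta)\beta_++\theta\beta_-,\qquad \theta\beta_- .
\end{equation}
These are different polynomials of degree one, so they differ at $\theta_0$. If it is one of the
other fixed lines, the two vertices lie on different moving lines. The common point then also lies
on the hyperbola or on $X=0$. Both cases are contradictory, which proves the claim.

\paragraph{No branch of $\Psi$ is singular at any $\theta_0\notin K$.}
For a non-zero rational number $\tau$ we project from the point
\begin{equation}
 O=(X_O,Y_O)=\left(\tau,\;-m_2^2\beta_+\beta_-/\tau\right)
\end{equation}
of the hyperbola. That is, we substitute $(X,Y)=O+\rho\,(1,\phi)$, with Jacobian $|\rho|$. For the
hyperbola and for any affine-linear function $\ell$ we get
\begin{equation}
 f_1=\rho\,(\rho\phi+X_O\phi+Y_O),\qquad
 \ell=\ell(O)+\rho\,(\partial_X\ell+\phi\,\partial_Y\ell).
\end{equation}
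All factors are linear in $\rho$, so (R3) applies.

The zeros in $\phi$ of the leading coefficients are slopes of lines from $O$ to vertices at infinity.
The zeros of the resultant of two curves are the slopes of the lines from $O$ to their intersection
points. The resultants with the factor $\rho$ give the slope of the tangent at $O$ and the
$\phi$-independent quantities $\ell(O)$. All these slopes lie in $K(\theta)$, so (R3) applies to
$\phi$ as well. Thus $\Psi$ is given piecewise by elements of $\PP(K(\theta))$, with singularities in
a finite set $\Sigma(\tau)$.

Apart from $0$ and $-1$, a value of $\theta$ can belong to $\Sigma(\tau)$ only if two lines coincide,
if $O$ lies on one of the lines, or if two of the slopes coincide. A slope becoming infinite is
included in the last case, since $\infty$ is the slope towards the vertex $(0,1)$.

Now fix $\theta_0\notin K$. By the first step the lines and the vertices are distinct at $\theta_0$.
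Only finitely many points of the hyperbola lie on a line joining two vertices, or have a tangent
through a vertex. For every other choice of $O$ none of the listed events occurs. Therefore
$\theta_0\notin\Sigma(\tau)$ for all but finitely many $\tau$. But $\Psi$ does not depend on $\tau$.
So $\theta_0$ is neither a singularity of any branch of $\Psi$ nor a point where its analytic
expression changes. This argument is a variant of Brown's comparison of different integration
orders \cite{Brown}, in which the centre of projection takes the place of the order.

\medskip
By (R2) all letters and poles of $\Psi$ outside $K$ cancel. The end points of its pieces can be taken
in $K\cup\{\infty\}$, and (R1) gives $\int\Psi\,d\theta\in\PP(K)$. This completes the proof of
$(\ast)$ and of the theorem.

\section{Conclusion}

We have shown that all integrals of the H-graph family are multiple polylogarithms with algebraic
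arguments, for arbitrary masses and to all orders in $\eps$. One elementary integration splits the
parameter integral into two pieces. They are integrated in the orders $(x,y,z,\eta,w)$ and
$(h,\rho,\phi,\theta,w)$, and the only rationalisation needed is that of the conic~(\ref{param}).
The same substitutions work for every integral and every order. In a calculation a single value of
$\tau$ suffices, since (R2) allows one to drop the letters and poles outside $K$.

The result includes the five-propagator sub-topology carrying $r_6$, whose equal-mass version also
occurs in Bhabha scattering \cite{HS,KW21}. Moreover, the splitting needs only $\nu_1$ and $\nu_5$
to be integers. The first part of the theorem therefore persists if the other five propagator
indices are shifted by rational multiples of $\eps$, provided the integral remains regulated. Such
shifts arise from massless self-energy insertions at higher loop order.

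We have not generated the explicit expressions, which we expect to be long. Their arguments may
involve algebraic functions other than $r_1,\dots,r_6$, as already happens at weight four for equal
masses \cite{KW21}. Finding the most economical set of arguments remains open.

\end{document}
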